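\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\Mi}{\mathring{\mathcal{M}}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Dl}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\colim}{colim}

\newtheorem{Main}{Theorem}
\newtheorem*{Precise}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

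\begin{center}
{\Large Flow categories, exit paths and compactified stable manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} We give a short proof of a theorem of Fourel: the flow category $\Ml$ of a Morse-Smale pair on a closed manifold $X$ is equivalent, as an $\infty$-category, to the $\infty$-category $\Sing_A(X)$ of exit paths for the stratification by stable manifolds. The equivalence is canonical, and has the prescribed effect on objects and on morphism spaces.

The compactified stable manifolds are closed balls mapping to $X$, and $\Ml$ acts on them. The radii of such a ball are exit paths, so the ball defines a diagram in $\Sing_A(X)$ whose colimit is its centre. The Yoneda lemma then turns the action into a functor. This functor sends a broken trajectory to the radius through it, and an explicit homotopy shows that it is fully faithful.

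\bigskip

\textbf{Reader's guide.} Section \ref{sec:intro} presents the result and the idea of its proof. Section \ref{sec:background} contains the definitions and the known results that we use. The proof itself occupies sections \ref{sec:radii} and \ref{sec:functor}; the first is elementary topology and the second is formal.

\section{Introduction}\label{sec:intro}

\subsection{Main objects and main result}

Let $f$ be a Morse function on a smooth closed manifold $X$, with set of critical points $A$, and let $\xi$ be a negative pseudo-gradient for $f$ satisfying the Smale condition. Two $\infty$-categories are attached to these data.

The first is the homotopy coherent nerve $\Nl(\Ml)$ of the \emph{flow category} of Cohen, Jones and Segal \cite{CJS}. The objects of the topological category $\Ml$ are the critical points, and its morphisms are the possibly broken trajectories of $\xi$.

The second is Lurie's \emph{exit path $\infty$-category} $\Sing_A(X)$ \cite[Appendix A]{HA}, for the stratification of $X$ by the stable manifolds $X_a$, $a\in A$. Its objects are the points of $X$, and its morphisms are the paths that send $(0,1]$ into one stratum.

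\begin{Main}[Fourel]\label{thm:main}
The $\infty$-categories $\Nl(\Ml)$ and $\Sing_A(X)$ are equivalent.
\end{Main}

We prove this theorem in the full form given in \cite{Fou}, which we recall in section \ref{sec:precise}.

\subsection{Earlier work}

To our knowledge, the only previous proof is that of Fourel \cite{Fou}, who also draws consequences for constructible sheaves. It turns the simplices of $\Nl(\Ml)$ into singular cubes in $X$. This requires an auxiliary $\infty$-category of unbroken simplices, a comparison between quotients of cubes and quotients of simplices, and a theorem of Tanaka \cite{Tan} on semi-simplicial maps. The morphism spaces are compared by means of cylindrical neighbourhoods in Whitney stratifications. None of these steps occurs below, and we use no result of \cite{Fou}. We do share its starting point, namely that $\Sing_A(X)$ is an $\infty$-category, which is needed in order to state the theorem.

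Our geometric input is the classical compactification of the spaces of trajectories and of the stable manifolds \cite{Lat,BH,Qin,Weh}. Regarding the compactified cells as a module over the flow category is a familiar idea; see \cite{BC,BDHO}, and the cylindrically normal cell complexes of Tamaki \cite{Tam}. Shrinking exit paths into a neighbourhood of their starting point, as we do in section \ref{sec:radii}, is a standard device in the study of homotopy links \cite{Qui}. Local contractibility of the spaces of trajectories, on which that section rests, is also the key hypothesis in the work of Calle and Liu \cite{CL} on the classifying space of $\Ml$.

\subsection{Idea of the proof and organization of the paper}

Let $D_b$ be the space of possibly broken trajectories that start at an arbitrary point of $X$ and end at the critical point $b$. Let $p_b:D_b\to X$ be the starting point map. We use three features of this space.
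\begin{itemize}
\item It is a closed ball with centre $b$, and its interior is the stratum $X_b$.
\item Concatenation defines a strictly associative action $D_a\times\Ml(a,b)\to D_b$, which commutes with the maps to $X$.
\item The fibre of $p_b$ over a critical point $a$ is $\Ml(a,b)$.
\end{itemize}

The exit simplices of $D_b$ form a diagram $K_b\to\Sing_A(X)$. By the first property, the radii contract this diagram onto the vertex $b$. By the second, the diagram is a functor of $b\in\Ml$. Our equivalence is
\[
\Phi(b)=\colim\big(K_b\to\Sing_A(X)\big).
\]
This colimit is just $b$, but the formula makes it functorial in $b$, with all higher coherences. By the third property a trajectory $\gamma\in\Ml(a,b)$ is a point of $D_b$, and $\Phi(\gamma)$ is the radius through that point. Conversely, an exit path from $a$ to $b$ is a path in the open ball that tends to $\Ml(a,b)$ as $t\to0$. It can be straightened into a radius because $\Ml(a,b)$ is a neighbourhood retract.

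The straightening is done in section \ref{sec:radii}, and $\Phi$ is constructed in section \ref{sec:functor}. Section \ref{sec:cells} records what the same argument gives for other cell complexes.

\section{Trajectories, exit paths and cocones}\label{sec:background}

\subsection{Compactified stable manifolds}

Throughout, $(f,\xi)$ is a \emph{Morse-Smale pair} on $X$. This means that $df(\xi)<0$ away from the critical points, that $\xi$ is the negative Euclidean gradient of $f$ in some Morse chart at each critical point, and that the stable and unstable manifolds of $\xi$ meet transversely. We write $\pi(x)\in A$ for the limit of the forward orbit of $x$, so that $X_a=\pi^{-1}(a)$.

A \emph{trajectory} from $a$ to $b$ is a finite chain of nonconstant orbits, each ending where the next begins, which leads from $a$ to $b$. The empty chain is the identity of $a$. A trajectory is \emph{unbroken} if it consists of at most one orbit. We parametrize trajectories by the values of $f$, as paths $\gamma:[f(b),f(a)]\to X$. They form a space $\Ml(a,b)$ for the topology of uniform convergence, and the unbroken ones form a subspace $\Mi(a,b)$. Concatenation makes $\Ml$ a topological category. We order $A$ by declaring that $a\le b$ if $\Ml(a,b)\ne\varnothing$.

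\begin{Construction}\label{con:D}
For $b\in A$, let
\[
D_b=\{(x,\gamma)\mid x\in X,\ \gamma\in\Ml(\pi(x),b)\},\qquad p_b(x,\gamma)=x .
\]
The forward orbit of $x$ followed by $\gamma$, parametrized by the values of $f$, is a path $[f(b),f(x)]\to X$. We extend it by constants to $\R$, and give $D_b$ the topology of uniform convergence of these paths. Then $p_b$ is continuous, and concatenation gives continuous maps
\begin{equation}\label{eq:action}
D_a\times\Ml(a,b)\to D_b,\qquad ((x,\gamma'),\gamma)\mapsto(x,\gamma\circ\gamma').
\end{equation}
This action is associative and unital, and it commutes with the maps to $X$. We denote the point $(b,\id_b)\in D_b$ by $b$. Acting on the point $a\in D_a$ gives a homeomorphism $\Ml(a,b)\cong p_b^{-1}(a)$, which we treat as an identification.
\end{Construction}

\begin{Theorem}[{\cite[Theorems 3.3, 3.4 and 3.7]{Qin}}]\label{thm:compact}
Let $a,b\in A$.
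\begin{enumerate}
\item[(a)] The space $\Ml(a,b)$ is a compact topological manifold with boundary, with interior $\Mi(a,b)$.
\item[(b)] The space $D_b$ is homeomorphic to a closed Euclidean ball, with interior $p_b^{-1}(X_b)$.
\end{enumerate}
\end{Theorem}

The reference treats unstable manifolds of gradient flows, for metrics that are Euclidean in Morse charts. It applies here because a partition of unity provides such a metric with $\xi=-\nabla f$, and we can replace $f$ by $-f$. The topology on spaces of trajectories is often described by intersections with regular levels, or by the Hausdorff distance between images \cite[Section 2.1]{Weh}. These descriptions agree with ours; compare \cite[Appendix B]{CL}.

By (a), we have $a\le b$ if and only if an unbroken trajectory leads from $a$ to $b$, and the inclusion $\Mi(a,b)\subset\Ml(a,b)$ is a homotopy equivalence. By (b), the set $\bigcup_{a\le b}X_a=p_b(D_b)$ is closed for every $b$. In other words, $\pi:X\to A$ is a stratification.

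\subsection{Exit paths}

A map $\sigma:|\Delta^n|\to X$ is an \emph{exit simplex} if there is a sequence $a_0\le\dots\le a_n$ such that $\sigma(v)\in X_{a_i}$ whenever the last nonzero barycentric coordinate of $v$ is $v_i$. The exit simplices form a simplicial subset $\Sing_A(X)\subset\Sing(X)$.

\begin{Theorem}
The simplicial set $\Sing_A(X)$ is an $\infty$-category.
\end{Theorem}

Indeed, the stable manifolds form a Whitney stratification \cite[Theorems 4.32 and 4.33]{Nic}, Whitney stratifications are conical \cite{Mat,NV}, and the exit simplices of a conically stratified space form an $\infty$-category \cite[Theorem A.6.4]{HA}. We make no other use of the regularity of the stratification.

\begin{Lemma}\label{lem:prism}
Let $H:|\Delta^n|\times[0,1]\to X$ be a homotopy such that $H_0$ is an exit simplex and $H_1$ sends all vertices to $X_b$. The associated map $\Delta^n\times\Delta^1\to\Sing(X)$ takes values in $\Sing_A(X)$ if and only if $H(v,t)\in X_b$ whenever $t>0$.
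\end{Lemma}

\begin{proof}
In a simplex of $\Delta^n\times\Delta^1$, the vertices with $t=0$ precede those with $t=1$. So a point of this simplex has $t>0$ exactly when its last nonzero barycentric coordinate belongs to a vertex with $t=1$. This gives necessity. It also gives sufficiency, since the remaining points lie in the base of the prism, and $H_0$ takes values in $\overline{X_b}\subset\bigcup_{a\le b}X_a$.
\end{proof}

For an $\infty$-category $\Cl$, we write $\Hom_\Cl(x,z)$ for the fibre of $\Cl^{\Delta^1}\to\Cl\times\Cl$ over $(x,z)$. Let $\Exit(a,b)$ be the space of paths $\omega:[0,1]\to X$ from $a$ to $b$ such that $\omega((0,1])\subset X_b$, with the topology of uniform convergence. By lemma \ref{lem:prism},
\[
\Hom_{\Sing_A(X)}(a,b)=\Sing\Exit(a,b).
\]

\subsection{Cocones and the Yoneda lemma}

We regard topological categories as enriched in Kan complexes through $\Sing$. For a category $\Dl$ enriched in Kan complexes, we identify $\Dl(x,z)$ with $\Hom_{\Nl(\Dl)}(x,z)$ by the natural homotopy equivalence of \cite[Tags 01LD and 01LF]{Ker}.

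Let $\Cl$ be an $\infty$-category and $q:K\to\Cl$ a map from a nonempty simplicial set. The simplicial set $\Cl^{K/}$ of \emph{cocones} on $q$ has as $n$-simplices the maps
\[
c:\Delta^n\times K\times\Delta^1\to\Cl
\]
such that $c(s,k,0)=q(k)$ and $c(s,k,1)$ does not depend on $k$. Restriction to $t=1$ is a left fibration $\Cl^{K/}\to\Cl$ \cite[Proposition 4.2.1.6]{HTT}. When $K$ is a single vertex $x$ we write $\Cl^{x/}$. The fibre of $\Cl^{x/}$ over $z$ is $\Hom_\Cl(x,z)$.

\begin{Lemma}\label{lem:cocone}
Let $e$ be a vertex of $K$. Suppose that some map $h:K\times\Delta^1\to K$ is the identity on $K\times\{0\}$, and is constant with value $e$ on $K'=(K\times\{1\})\cup(\{e\}\times\Delta^1)$. Then the restriction map $\Cl^{K/}\to\Cl^{q(e)/}$ is a trivial Kan fibration.
\end{Lemma}

\begin{proof}
The inclusion $K'\subset K\times\Delta^1$ is right anodyne \cite[Corollary 2.1.2.7]{HTT}. The maps $K\times\{0\}\subset K\times\Delta^1$ and $h$ exhibit $\{e\}\subset K$ as a retract of it, so $\{e\}\subset K$ is right anodyne too. Restriction of cocones along a right anodyne map is an equivalence of $\infty$-categories \cite[Propositions 2.1.2.5 and 4.2.1.5]{HTT}. It is also a left fibration \cite[Proposition 4.2.1.6]{HTT}, hence a trivial Kan fibration.
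\end{proof}

Let $\Ll$ be the category of left fibrations over $\Cl$, enriched by the Kan complexes $\Map_\Cl(Y,Y')$ of maps over $\Cl$. We use the Yoneda lemma in the following form.

\begin{Theorem}[Yoneda lemma]\label{thm:yoneda}
There is a canonical fully faithful functor $y:\Cl\to\Nl(\Ll^{\op})$ with $y(x)=\Cl^{x/}$, such that for all objects $x,z$ the composite
\[
\Hom_\Cl(x,z)\xrightarrow{\ y\ }\Map_\Cl(\Cl^{z/},\Cl^{x/})\xrightarrow{\ \text{evaluation at }\id_z\ }\Hom_\Cl(x,z)
\]
is homotopic to the identity.
\end{Theorem}

This is standard; see \cite[Section 5.1.3]{HTT} and \cite[Section 7]{RV}. Since the last assertion matters to us, appendix \ref{app:yoneda} recalls a proof.

\subsection{Precise formulation of the main theorem}\label{sec:precise}

Both $\Nl(\Ml)$ and $\Sing_A(X)$ map to the nerve $N(A)$, by recording the strata of the vertices of a simplex. An unbroken trajectory defines an exit path, through the map
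\[
\iota_{a,b}:\Mi(a,b)\to\Exit(a,b),\qquad \iota_{a,b}(\gamma)(t)=\gamma\big((1-t)f(a)+tf(b)\big).
\]

\begin{Precise}[Precise formulation of theorem \ref{thm:main}]
There is a canonical equivalence of $\infty$-categories $\Phi:\Nl(\Ml)\to\Sing_A(X)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\Phi(a)=a$ for all $a\in A$, and $\Phi$ commutes with the functors to $N(A)$.
\item[(ii)] For all $a,b\in A$, both maps in the zigzag
\[
\Ml(a,b)\hookleftarrow\Mi(a,b)\xrightarrow{\ \iota_{a,b}\ }\Exit(a,b)
\]
are homotopy equivalences. In the homotopy category of spaces, the resulting isomorphism is the map induced by $\Phi$ on morphism spaces.
\end{enumerate}
\end{Precise}

As in \cite{Fou}, the word \emph{canonical} means that the construction determines $\Phi$ up to natural equivalence.

\section{Exit paths as radii}\label{sec:radii}

Using theorem \ref{thm:compact}, we identify from now on each $D_b$ with the closed unit ball of a Euclidean space, in such a way that the interior point $b$ is the origin. For $z\in D_b$ and $0<t\le1$ the point $(1-t)z$ is interior, so $p_b$ maps it to $X_b$. We therefore have a continuous map
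\[
\varepsilon_{a,b}:\Ml(a,b)\to\Exit(a,b),\qquad \varepsilon_{a,b}(\gamma)(t)=p_b\big((1-t)\gamma\big).
\]
In this section we prove the following.

\begin{Proposition}\label{prop:radii}
The map $\varepsilon_{a,b}$ is a homotopy equivalence. Its restriction to $\Mi(a,b)$ is homotopic to $\iota_{a,b}$.
\end{Proposition}

Fix $a$ and $b$. We drop them from the notation, we put $M=\Ml(a,b)=p^{-1}(a)$ and $E=\Exit(a,b)$, and we let $B$ be the interior of $D$. If $M$ is empty then so is $E$, because $p(D)$ is closed and contains $X_b$. So we assume that $M$ is not empty.

Since $D$ is compact and $B=p^{-1}(X_b)$, the bijection $p:B\to X_b$ is closed, hence a homeomorphism. Each $\omega\in E$ thus has a lift $\tilde\omega:(0,1]\to B$. By compactness again, a sequence $(z_k)$ in $D$ satisfies $p(z_k)\to a$ if and only if $\dist(z_k,M)\to0$. Consequently, a continuous map from a metric space $P$ to $E$ is the same as a continuous map $\phi:P\times(0,1]\to B$ such that
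\begin{equation}\label{eq:family}
\phi(\lambda,1)=0,\qquad\text{and}\qquad \dist(\phi(\lambda,t),M)\to0\ \text{ as }t\to0 .
\end{equation}
Here and below, ``as $t\to0$'' means as $(\lambda,t)\to(\lambda_0,0)$, for each $\lambda_0\in P$.

\begin{Lemma}\label{lem:close}
If $\phi$ and $\phi'$ satisfy \eqref{eq:family} and $|\phi-\phi'|\to0$ as $t\to0$, then the two maps $P\to E$ that they define are homotopic.
\end{Lemma}

\begin{proof}
For $0\le u\le1$, the point $(1-u)\phi+u\phi'$ lies in $B$, is zero for $t=1$, and is within $|\phi-\phi'|$ of $\phi$. So it satisfies \eqref{eq:family} with parameter space $P\times[0,1]$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:radii}]
\emph{Step 1: comparison with $\iota$.} For $\gamma\in\Mi(a,b)$, the lift of $\iota(\gamma)(t)$ is the part of $\gamma$ below the level $(1-t)f(a)+tf(b)$. As a point of $D$ it depends continuously on $(\gamma,t)\in\Mi(a,b)\times[0,1]$, and it equals $\gamma$ for $t=0$. The same is true of $(1-t)\gamma$. So lemma \ref{lem:close} applies.

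\emph{Step 2: a map in the other direction.} The space $M$ is compact and locally contractible by theorem \ref{thm:compact}. Hence there is a retraction $r:U\to M$ defined on a neighbourhood $U$ of $M$ in $D$ \cite[Theorem A.7]{Hat}. Fix a distance $d$ on $X$, and a number $0<c<1$ such that $d(p(z),a)\le c$ implies $z\in U$. For $\omega\in E$, the continuous function
\[
t\longmapsto t+\max_{0\le s\le t}d(\omega(s),a)
\]
vanishes at $0$ and increases with slope at least $1$. It therefore takes the value $c$ at a unique time $\delta(\omega)\in(0,1)$, and $\delta$ is $1$-Lipschitz for the uniform distance on $E$. We have $\tilde\omega(t)\in U$ for $0<t\le\delta(\omega)$, so we can define a continuous map
\[
R:E\to M,\qquad R(\omega)=r\big(\tilde\omega(\delta(\omega))\big).
\]

\emph{Step 3: $R\circ\varepsilon$ is homotopic to the identity.} A homotopy is given by
\[
(\gamma,u)\longmapsto r\big((1-u\,\delta(\varepsilon(\gamma)))\,\gamma\big),\qquad 0\le u\le1 .
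\]

\emph{Step 4: $\varepsilon\circ R$ is homotopic to the identity.} For $\omega\in E$, $0\le u\le1$ and $0<t\le1$, put
\[
G(\omega,u,t)=(1-t)\,r\big(\tilde\omega(\min\{t+u,\delta(\omega)\})\big).
\]
This point lies in $B$, is zero for $t=1$, and is within $t$ of $M$. By \eqref{eq:family}, $G$ is a homotopy of maps $E\to E$. For $u=1$ it is $\varepsilon\circ R$. For $u=0$ and $t\le\delta(\omega)$ we have
\[
|G(\omega,0,t)-\tilde\omega(t)|\le t+|r(\tilde\omega(t))-\tilde\omega(t)|.
\]
The right-hand side tends to $0$ as $t\to0$, since $\tilde\omega(t)$ approaches the compact set $M$, on which $r$ is the identity. By lemma \ref{lem:close}, the map at $u=0$ is homotopic to the identity of $E$.
\end{proof}

\section{Turning the action of the flow category into a functor}\label{sec:functor}

In this section, $\Cl$ denotes $\Sing_A(X)$.

\subsection{The construction}

\begin{Construction}\label{con:L}
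Let $K_b\subset\Sing(D_b)$ consist of the simplices whose image under $p_b$ is an exit simplex, and let $q_b:K_b\to\Cl$ be the map induced by $p_b$. The action \eqref{eq:action} commutes with the maps to $X$, so it restricts to maps over $\Cl$
\[
K_a\times\Sing\Ml(a,b)\to K_b,\qquad (k,g)\mapsto k\cdot g .
\]
Put $L(b)=\Cl^{K_b/}$. Given an $n$-simplex $g$ of $\Sing\Ml(a,b)$ and an $n$-simplex $c$ of $L(b)$, the formula
\[
(s,k,t)\longmapsto c\big(s,\,k\cdot g(s),\,t\big)
\]
defines an $n$-simplex of $L(a)$, with the same image in $\Cl$ as $c$. Since the action is associative and unital, this makes $L$ an enriched functor $\Ml\to\Ll^{\op}$.
\end{Construction}

\begin{Lemma}\label{lem:rho}
The restriction $\rho_b:L(b)\to\Cl^{b/}$ to the vertex $b\in K_b$ is a trivial Kan fibration.
\end{Lemma}

\begin{proof}
The radial contraction $(z,t)\mapsto(1-t)z$ of $D_b$ lies over $X_b$ for $t>0$. By lemma \ref{lem:prism}, it restricts to a map $h_b:K_b\times\Delta^1\to K_b$. This map satisfies the hypothesis of lemma \ref{lem:cocone}, with $e=b$.
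\end{proof}

\begin{Construction}\label{con:Phi}
By lemma \ref{lem:rho}, the map $\rho_b$ is an isomorphism between $y(b)$ and $L(b)$ in $\Nl(\Ll^{\op})$. So $\Nl(L)$ takes values in the essential image of the fully faithful functor $y$. Hence there is a functor
\[
\Phi:\Nl(\Ml)\to\Cl\qquad\text{with}\qquad y\circ\Phi\simeq\Nl(L),
\]
and it is unique up to natural equivalence. A functor can be modified along any family of isomorphisms of its values. We may therefore assume that $\Phi(b)=b$, and that the component at $b$ of the natural equivalence above is homotopic to $\rho_b$.
\end{Construction}

The definition of $L$ involves no choice; in particular it does not use the identification of $D_b$ with a ball. So $\Phi$ is canonical.

\subsection{End of the proof}

\begin{Lemma}\label{lem:hom}
The map $\Sing\Ml(a,b)\to\Hom_\Cl(a,b)=\Sing\Exit(a,b)$ induced by $\Phi$ is homotopic to $\Sing(\varepsilon_{a,b})$.
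\end{Lemma}

\begin{proof}
By naturality of the equivalence $y\circ\Phi\simeq\Nl(L)$, the two maps
\[
\Sing\Ml(a,b)\to\Map_\Cl(L(b),\Cl^{a/}),\qquad g\mapsto y(\Phi(g))\circ\rho_b\quad\text{and}\quad g\mapsto\rho_a\circ L(g),
\]
are homotopic. We evaluate both at the radial cocone $\eta_b=q_b\circ h_b$, which is a vertex of $L(b)$ lying over $b$. Since $\rho_b(\eta_b)=\id_b$, the first gives the map induced by $\Phi$, up to homotopy, by theorem \ref{thm:yoneda}. The second sends $g$ to
\[
(s,t)\longmapsto\eta_b\big(a\cdot g(s),t\big)=p_b\big((1-t)\,g(s)\big),
\]
so it is $\Sing(\varepsilon_{a,b})$.
\end{proof}

\begin{proof}[Proof of the main theorem]
The functor $\Phi$ is fully faithful by lemma \ref{lem:hom} and proposition \ref{prop:radii}. Every $x\in X_b$ is joined to $b$ by a path in $X_b$. This path is an isomorphism in $\Cl$, because it lies in the Kan complex $\Sing(X_b)\subset\Cl$. So $\Phi$ is essentially surjective, and hence an equivalence.

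Property (i) holds because $\Phi(b)=b$, and a map to $N(A)$ is determined by its values on vertices. For (ii), the inclusion $j:\Mi(a,b)\to\Ml(a,b)$ is a homotopy equivalence by theorem \ref{thm:compact}. By proposition \ref{prop:radii}, the map $\varepsilon_{a,b}$ is one too, and $\iota_{a,b}\simeq\varepsilon_{a,b}\circ j$. Thus $\iota_{a,b}$ is a homotopy equivalence and the zigzag represents $\varepsilon_{a,b}$. By lemma \ref{lem:hom}, this is the map induced by $\Phi$.
\end{proof}

\begin{Remark}
That $D_b$ is a ball is only a convenience. It is enough to know that it is a compact manifold with boundary, with interior $X_b$ \cite[Theorem 2.3]{Weh}. A collar and a contraction of $X_b$ then give a contraction $h_t$ of $D_b$ which fixes $b$ and takes values in the interior for $t>0$. Being a compact contractible manifold, $D_b$ is also a retract of a Euclidean space, by some map $\kappa$. The proof goes through with $h_t(z)$ in place of $(1-t)z$, and with the homotopy $h_{tu(1-u)}\big(\kappa((1-u)\phi+u\phi')\big)$ in lemma \ref{lem:close}.
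\end{Remark}

\section{Face categories as exit path categories}\label{sec:cells}

The flow was used only to produce the balls and the action, and to define $\iota_{a,b}$. So the same argument proves the following statement.

\begin{Theorem}
Let $X$ be a finite CW complex with characteristic maps $p_b:D_b\to X$, indexed by a poset $A$. Assume that the open cells form an $A$-stratification, and that $\Sing_A(X)$ is an $\infty$-category. Denote by $b$ both the centre of $D_b$ and its image in $X$. Let $\Ml$ be a topological category with set of objects $A$, with a continuous, associative and unital action $D_a\times\Ml(a,b)\to D_b$ over $X$. Suppose that acting on the centre of $D_a$ gives a homeomorphism $\Ml(a,b)\cong p_b^{-1}(a)$ for all $a,b$, and that these spaces are locally contractible. Then $\Nl(\Ml)$ is equivalent to $\Sing_A(X)$.
\end{Theorem}

\begin{proof}
Repeat sections \ref{sec:radii} and \ref{sec:functor}, omitting the statements about $\Mi(a,b)$ and $\iota_{a,b}$.
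\end{proof}

Tamaki and Tanaka ask whether the face category of a cylindrically normal stratified space is equivalent to its exit path category \cite[Question 1.2]{TT}. The answer is thus positive when the face category satisfies the hypotheses above.

\appendix

\section{The Yoneda embedding on morphism spaces}\label{app:yoneda}

We recall here a proof of theorem \ref{thm:yoneda}. Nothing in it is new.

\begin{proof}
Let $F$ be the left adjoint of the homotopy coherent nerve of topological categories, and put $\Dl=F(\Cl)$. The unit $\nu:\Cl\to\Nl(\Dl)$ is an equivalence \cite[Section 1.1.5 and Theorem 2.2.5.1]{HTT}. Using Joyal's slices, we define a left fibration over $\Cl$ by $Y(x)=\Cl\times_{\Nl(\Dl)}\Nl(\Dl)_{x/}$.

Label the objects of $F(\Delta^{n+1})$ by $-1,0,\dots,n$. The space of morphisms from $i$ to $j$ is the realization of the poset of subsets of $\{i,\dots,j\}$ containing $i$ and $j$, and composition is induced by union. On the morphisms from $-1$ to $j\ge0$, let $m$ be the map to $|\Delta^n|$ which is affine on each simplex and sends a subset $S$ to the vertex $\min(S\setminus\{-1\})$. It is natural in $[n]$, and $m(w'\circ w)=m(w)$ for every $w'$.

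An $n$-simplex of $\Nl(\Dl)_{z/}$ is a functor $\sigma:F(\Delta^{n+1})\to\Dl$ with $\sigma(-1)=z$. Given $g:|\Delta^n|\to\Dl(x,z)$, replace $\sigma(-1)$ by $x$, and replace $\sigma(w)$ by $\sigma(w)\circ g(m(w))$ for each $w$ from $-1$ to some $j\ge0$. The result is an $n$-simplex of $\Nl(\Dl)_{x/}$. This makes $Y$ an enriched functor $\Dl\to\Ll^{\op}$, and we set $y=\Nl(Y)\circ\nu$.

If $\sigma$ is the constant simplex at $\id_z$, the result is given by $g\circ m$. Now $g\mapsto g\circ m$ is precisely the comparison map of \cite[Tag 01LD]{Ker}, by which we identify $\Sing\Dl(x,z)$ with the morphism space of $\Nl(\Dl)$.

The natural maps $\Cl^{x/}\leftarrow\Cl_{x/}\to Y(x)$ preserve $\id_x$ and are homotopy equivalences on fibres. So they are homotopy equivalences over $\Cl$ \cite[Section 2.2.3]{HTT}, and we use them to arrange that $y(x)=\Cl^{x/}$. By the previous paragraph, the composite in theorem \ref{thm:yoneda} is then homotopic to the identity. Finally, evaluation at $\id_z$ is a homotopy equivalence, because $\id_z$ is an initial object of $\Cl^{z/}$ \cite[dual of Proposition 4.4.4.5]{HTT}. Hence $y$ is fully faithful.
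\end{proof}

\begin{Remark}
The comparison map above goes through left morphism spaces, whereas \cite{Fou} uses right ones. For a topological category $\Dl$ the two agree up to homotopy. Indeed, an $n$-simplex of $\Hom_{\Nl(\Dl)}(x,z)$ is a map $W^n\to\Dl(x,z)$, for a certain cosimplicial space $W^\bullet$, and the two comparisons are induced by cosimplicial maps $m_0,m_1:W^\bullet\to|\Delta^\bullet|$. A simplicial homotopy sends $g:|\Delta^n|\to\Dl(x,z)$ and $\alpha:\Delta^n\to\Delta^1$ to $g\circ((1-\tau)m_0+\tau m_1)$, where $\tau=|\alpha|\circ m_0$.
\end{Remark}

\end{document}
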